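\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{A Deterministic Reduction from Total Variation Distance\\ to Approximate Counting}
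\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic black-box reduction from relative approximation of the
total variation distance between two spin systems to approximate counting at
real parameters. It applies whenever one of the systems has bounded degree,
bounded weights and spectral independence, and its partition function can be
approximated under weak local perturbations. The number of spins and the order
of the interactions are arbitrary constants, and no zero-free region is needed.
If the first system has full support, the second may be any bounded-degree
system, even one whose partition function is hard to approximate. We deduce an
FPTAS for the distance under coupling independence, which covers colorings and
Potts models, and throughout the Lee--Yang regime. For the hard-core model below
the uniqueness threshold, we obtain an FPTAS with no degree bound and no lower
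bound on the activities.
\end{abstract}

\section{Introduction}

The total variation distance between distributions $\mu$ and $\nu$ on a finite
set is
\[
  \TV(\mu,\nu)=\frac12\sum_\sigma\abs{\mu(\sigma)-\nu(\sigma)}.
\]
For graphical models this sum has exponentially many terms. Computing it exactly
is $\#\mathrm P$-complete already for product distributions~\cite{BGM23}, and
general Ising models admit no FPRAS unless
$\mathsf{NP}\subseteq\mathsf{RP}$~\cite{BGM25}. One therefore asks for relative
approximation in families where inference is tractable. Product distributions
have an FPRAS~\cite{FGJW23} and an FPTAS~\cite{FLL24}.

For spin systems, the natural benchmark is the partition function. Feng, Liu and
Yang~\cite{FLY25} showed that sampling and approximate counting for two
marginally bounded hard-core or Ising models give an FPRAS for their distance.
They asked for extensions to Potts models and higher-order Markov random fields.
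Li and Yang~\cite{LY26} then gave deterministic algorithms for the hard-core
model and for two Ising regimes. Their method evaluates partition functions at
complex activities, so each model needs its own zero-free region and its own
complex approximation algorithm. The two systems must share a bounded-degree
graph and differ only in their fields, and the fields must be bounded away from
zero.

This leaves open whether ordinary deterministic counting, at real parameters,
already yields a deterministic algorithm for the distance. We show that it does
for spectrally independent systems, provided the counting algorithm tolerates
weak local perturbations. Moreover, only one of the two systems has to be
tractable.

\subsection{Main results}

\subsubsection{Models and problems}

Let $V$ be a set of $n$ vertices, and fix $q\ge2$. A \emph{spin system} is a
family of factors $w_e:[q]^e\to\R_{\ge0}$, indexed by distinct nonempty sets
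$e\subseteq V$. Its weight function, partition function and Gibbs distribution
are
\[
  w(\sigma)=\prod_e w_e(\sigma_e),\qquad
  Z=\sum_{\sigma\in[q]^V}w(\sigma),\qquad
  \mu(\sigma)=\frac{w(\sigma)}Z,
\]
and we always assume $Z>0$. Its \emph{degree} is the maximum degree of the graph
joining two vertices when they lie in a common factor.

A \emph{pinning} is a partial configuration $\tau\in[q]^\Lambda$ with
$\Lambda\subseteq V$. The system is \emph{permissive} if every pinning has an
extension at which all factors $w_e$ with $e\not\subseteq\Lambda$ are positive.
We then write $\mu^\tau$ for the distribution on extensions of $\tau$
proportional to $\prod_{e\not\subseteq\Lambda}w_e$. The system is
\emph{$(\Delta,b)$-admissible} if it is permissive, has degree at most $\Delta$,
and all factors take values in $\{0\}\cup[b,1]$. Examples are bounded-degree
systems with soft constraints and bounded interactions, the hard-core model, and
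proper colorings with $q\ge\Delta+1$.

\begin{problem}[TV-distance approximation]\label{prob}
\leavevmode
\begin{itemize}[leftmargin=2.4em]
\item \emph{Input:} Two spin systems on $[q]^V$, with Gibbs distributions $\mu$
and $\nu$, and $\varepsilon\in(0,1)$. Their graphs and factors may differ.
\item \emph{Output:} A number $\widehat d$ with
$\abs{\widehat d-\TV(\mu,\nu)}\le\varepsilon\,\TV(\mu,\nu)$.
\end{itemize}
\end{problem}

A \emph{$k$-local observable} is a sum
$\varphi(\sigma)=\sum_j\varphi_j(\sigma_{B_j})$ in which each set $B_j$ has at
most $k$ vertices and each vertex lies in at most $k$ of the sets. With
$\norm{\varphi_j}=\max\abs{\varphi_j}$, put
\[
  \norm\varphi_\infty=\max_j\norm{\varphi_j},\qquad
  \norm\varphi_2^2=\sum_j\norm{\varphi_j}^2,\qquad
  Z(\varphi)=\sum_\sigma w(\sigma)\e^{\varphi(\sigma)}.
\]
These norms refer to the given list of terms. In particular,
$\norm\varphi_\infty$ bounds each term and not their sum. \emph{Relative
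accuracy $\xi$} means approximation within a factor $\e^{\pm\xi}$.

\begin{definition}\label{def:hyp}
Let $\cF$ be a class of spin systems.
\begin{enumerate}[label=(\Alph*),leftmargin=2.6em]
\item $\cF$ has \emph{robust counting} if for every $k$ there are $\delta>0$ and
a deterministic algorithm that approximates $Z(\varphi)$ to relative accuracy
$\xi$ in time $\poly(n,1/\xi)$, for every system in $\cF$ and every real
$k$-local $\varphi$ with $\norm\varphi_\infty\le\delta$.
\item $\cF$ has \emph{bounded susceptibility} if for every $k$ there are
$\delta,C>0$ such that, for every system in $\cF$ and every such $\varphi$,
\[
  \log Z(\varphi)+\log Z(-\varphi)-2\log Z\le C\norm\varphi_2^2 .
\]
\end{enumerate}
\end{definition}

A system is \emph{$\zeta$-spectrally independent}~\cite{ALO20} if, for every
pinning $\tau$ of positive probability and all $f_v:[q]\to\R$,
\[
  \Var_{\mu^\tau}\Bigl(\sum_vf_v(\sigma_v)\Bigr)
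  \le\zeta\sum_v\Var_{\mu^\tau}\bigl(f_v(\sigma_v)\bigr).
\]
It is \emph{$C$-coupling independent}~\cite{CZ23,CFG25} if $\mu^\tau$ and
$\mu^{\tau'}$ can be coupled with expected Hamming distance at most $C$ whenever
$\tau,\tau'\in[q]^\Lambda$ differ at one vertex.

\subsubsection{Our results}

\paragraph{The general reduction.}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $q$, $\Delta$ and $b>0$. Let $\cF$ be a class of $(\Delta,b)$-admissible
systems with robust counting. Suppose that its members are $\zeta$-spectrally
independent for a fixed $\zeta$ or, more generally, that $\cF$ has bounded
susceptibility. Then Problem~\ref{prob} has a deterministic algorithm running in
time $\poly(n,1/\varepsilon)$ when $\mu$ comes from $\cF$ and either
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.6em]
\item $\nu$ comes from an arbitrary spin system of degree at most $\Delta$ and
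$\supp\nu\subseteq\supp\mu$, or
\item $\nu$ also comes from $\cF$.
\end{enumerate}
\end{theorem}

In case (i), the second system need not be permissive, bounded or tractable. The
support condition is automatic if $\mu$ has no hard constraints. Some counting
hypothesis is necessary. Indeed,
$\TV(\mu,\mu(\cdot\mid\sigma_v=a))=1-\mu(\sigma_v=a)$, so for an admissible
class closed under pinning, an FPTAS for the distance gives one for $Z$. We do
not know whether bounded susceptibility can be dropped.

\paragraph{Coupling independence.}
The remaining three theorems assume no oracle.

\begin{theorem}[Coupling-independent systems]\label{thm:ci}
Fix $q,\Delta,b$ and $C$. The class of $(\Delta,b)$-admissible $C$-coupling
independent systems has robust counting and bounded susceptibility. Hence the
conclusion of Theorem~\ref{thm:main} holds for it.
\end{theorem}

For fixed parameters, coupling independence is known for:
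\begin{itemize}[leftmargin=2.4em]
\item proper colorings with $q\ge(11/6-\varepsilon_0)\Delta$ and $\Delta\ge3$,
where $\varepsilon_0\approx10^{-5}$; with $q\ge1.809\Delta$ and $\Delta\ge125$;
and with $q\ge\Delta+3$ and large constant girth (see~\cite{CFG25});
\item the antiferromagnetic Potts model with $q>11\Delta/6$~\cite{SS26};
\item antiferromagnetic two-spin systems in the uniqueness regime~\cite{CF24};
\item systems satisfying the Dobrushin--Shlosman condition (see~\cite{CFG25}).
\end{itemize}
Theorem~\ref{thm:ci} thus answers the question of~\cite{FLY25} about Potts and
higher-order models in these regimes, and does so deterministically.

\paragraph{Ferromagnetic Ising model.}
Here $\sigma\in\{-1,+1\}^V$ has weight
$\prod_{uv\in E:\,\sigma_u\ne\sigma_v}\beta_{uv}\prod_{v:\,\sigma_v=+1}\lambda_v$.
At low temperature, pinning can destroy spectral independence. This is why we
allow the weaker hypothesis (B).

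\begin{theorem}[Lee--Yang regime]\label{thm:ly}
Fix $\Delta$ and $0<b<r<1$. The Ising models of degree at most $\Delta$ with
$\beta_{uv}\in[b,1]$ and $\lambda_v\in[b,r]$ have robust counting and bounded
susceptibility. Hence there is an FPTAS for the distance between such a model
and any two-spin system of degree at most $\Delta$.
\end{theorem}

\paragraph{Hard-core model.}
Here an independent set $I$ has weight $\prod_{v\in I}\lambda_v$. The uniqueness
threshold is $\lc(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

\begin{theorem}[Unbounded degree]\label{thm:hc}
Fix $\eta\in(0,1)$. There is a deterministic algorithm for Problem~\ref{prob} on
two hard-core models on a common graph of maximum degree at most $\Delta$, with
activities in $[0,(1-\eta)\lc(\Delta)]$. Here $\Delta\ge3$ is part of the input,
and the running time is $(n/\varepsilon)^{O_\eta(1)}$.
\end{theorem}

This removes both the degree bound and the activity lower bound from the main
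theorem of~\cite{LY26}. It covers the whole regime of the randomized hard-core
algorithm of~\cite{FLY25}. All our exponents depend on the fixed parameters, and
we have not tried to optimize them.

\subsection{Related work}

\paragraph{TV-distance approximation.}
The closest work is~\cite{LY26}. From it we take the Fourier expansion of the
normalized distance, the reduction of phases modulo $2\pi$, and the principle
that large phases damp the characteristic function. Damping by conditional
independence goes back to Dobrushin and Tirozzi~\cite{DT77}. Fourier inversion
was combined with zero-freeness for deterministic counting in~\cite{JPSS22}, and
a split between high and low variance appears for product measures
in~\cite{GKM15}. By a different method, Fu~\cite{Fu26} gave FPTASes for the
distance between mixtures of product distributions, mixtures of Markov chains,
and latent-tree Ising models.

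\paragraph{Partition-function approximation.}
The main deterministic tools are correlation decay~\cite{Wei06,LLY13},
interpolation in zero-free regions~\cite{Bar16,PR17,LSS19}, and coupling
independence~\cite{CFG25}. Shao and Shi~\cite{SS26} derive zero-freeness from
coupling independence for Potts and Holant models. Yin and Zhang~\cite{YZ26}
recently gave FPTASes on graphs of unbounded degree, and we use their hard-core
algorithm as a black box. They extrapolate real estimates through a zero-free
region. We instead extrapolate $Z$ itself, for which zeros are harmless. The
stability of such continuation is classical; see~\cite{Tre20}.

\section{Technical overview}

Let $X$ be the logarithm of the ratio of the two weight functions, and let
$c=\log(Z^\nu/Z^\mu)$. Then
\begin{equation}\label{eq:tv}
  \TV(\mu,\nu)=\E_\mu\bigl(1-\e^{X-c}\bigr)_+ .
\end{equation}
After rescaling, it suffices to approximate $\E_\mu\e^{\iu tX}$ additively at
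polynomially many frequencies. Suppose that $X$ is a local observable. Reducing
each term of $tX$ modulo $2\pi$ gives an observable $\theta$ with
$\norm\theta_\infty\le\pi$ and $\e^{\iu tX}=\e^{\iu\theta}$.

\paragraph{Imaginary values from real ones.}
The function $\psi(z)=\E_\mu\e^{z\theta}$ is entire, and the counting oracle
evaluates it on a short real interval $[-\delta,\delta]$. After multiplication
by a suitable $\e^{-mz}$, it is bounded on the whole strip
$\abs{\Re z}\le\delta$ by $M=\sqrt{\psi(\delta)\psi(-\delta)}$. Rational
interpolation then recovers $\psi(\iu)$ to error $\xi$ from real values of
accuracy $\poly(\xi/M)$. Bounded susceptibility gives
$M\le\exp(O(\norm\theta_2^2))$.

\paragraph{A matching damping bound.}
We also prove $\abs{\psi(\iu)}\le\exp(-\gamma\norm\theta_2^2)$. The same
quadratic form appears in both bounds. If $\norm\theta_2^2$ exceeds
$\gamma^{-1}\log(1/\xi)$, we may answer zero. Otherwise $M=\poly(1/\xi)$, and
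the interpolation takes polynomial time.

\paragraph{Local coordinates.}
Damping is false for an arbitrary way of writing $X$ as a sum, since large terms
may cancel. We therefore walk from $\sigma$ to a fixed configuration by local
moves, and use the increments of $X$ along the walk as its terms. Each term is
then witnessed by two feasible local patterns, which is what the damping proof
needs.

\paragraph{Why one tractable system suffices.}
If the two systems differ noticeably at more than $O(\log(1/\varepsilon))$
vertices, their distance is close to $1$. Otherwise we enumerate the spins at
those vertices. On the rest of the graph, $\nu$ is a weak perturbation of $\mu$.

\section{Preliminaries}

As in~\cite{LY26}, arithmetic, comparisons and elementary functions on real and
complex numbers have unit cost.

A pinning $\tau\in[q]^\Lambda$ is \emph{feasible} if $w_e(\tau_e)>0$ for all
$e\subseteq\Lambda$. When we say that a union of pinnings is feasible, this
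includes that they agree on their overlap. In a permissive system, the feasible
pinnings are exactly those of positive probability. Such a pinning can therefore
be extended greedily to a configuration of positive weight, and $\mu^\tau$ is
the usual conditional distribution.

\begin{lemma}\label{lem:energy}
For every $m\ge1$ there is $p=p(q,\Delta,b,m)>0$ with the following property. In
a $(\Delta,b)$-admissible system, $\mu^\tau(\sigma_B=\alpha)\ge p$ whenever
$\abs B\le m$ and $\tau\cup\alpha$ is feasible. In particular, a feasible
pinning on $\Lambda$ has probability at least $p^{\abs\Lambda}$.
\end{lemma}

\begin{proof}
Let $B^+$ consist of $B$ and its neighbors. Condition also on the spins $\omega$
outside $B^+$. No factor meets both $B$ and $V\setminus B^+$, so
$\tau\cup\alpha\cup\omega$ is feasible and has an extension of positive weight.
This extension has conditional probability at least $b^Nq^{-\abs{B^+}}$, where
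the number $N$ of factors meeting $B^+$ is bounded. Now average over $\omega$.
\end{proof}

If $\varphi$ is real and $k$-local with $\norm\varphi_\infty\le1$, then
$w\e^\varphi$ is, up to scaling, the weight function of a
$(\Delta+k^2,b\e^{-2k})$-admissible system with the same feasible pinnings. So
Lemma~\ref{lem:energy} holds uniformly for these perturbed systems.

\section{The deterministic framework}\label{sec:framework}

In this section we prove Theorem~\ref{thm:main} under hypotheses (A) and (B).
Section~\ref{sec:si} derives (B) from spectral independence.

\subsection{A Fourier oracle from real values}

\begin{lemma}\label{lem:extrapolate}
Fix $\delta\in(0,1]$. Let $Y$ be a real random variable with finite support, let
$\psi(z)=\E\e^{zY}$, and let $M\ge\sqrt{\psi(\delta)\psi(-\delta)}$ be given.
For $\xi\in(0,1/2)$, one can compute $\psi(\iu)$ to additive error $\xi$ from
$O_\delta(\log(M/\xi))$ values of $\psi$ on $[-\delta,\delta]$, each of relative
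accuracy $(\xi/M)^{O_\delta(1)}$. The remaining work is
$\poly_\delta(\log(M/\xi))$.
\end{lemma}

\begin{proof}
Note that $M\ge1$. Obtain $\widehat\psi(\pm\delta)$ within a factor $2$, and set
\[
  m=\frac{\log\widehat\psi(\delta)-\log\widehat\psi(-\delta)}{2\delta},
  \qquad F(z)=\e^{-mz}\psi(z).
\]
Then $F(\pm\delta)\le2M$. Since $\abs{F(z)}\le F(\Re z)$ and $F$ is convex on
$\R$, we have $\abs F\le2M$ on the strip $\abs{\Re z}\le\delta$.

The map $y\mapsto(4\delta/\pi)\arctan y$ sends the unit disc onto the interior
of this strip. It sends real points to real points, and sends $\iu\rho$ to
$\iu$, where $\rho=\tanh(\pi/(4\delta))\in(1/2,1)$. Let $H$ be the composition
of $F$ with this map, so that $\psi(\iu)=\e^{\iu m}H(\iu\rho)$. Put
\[
  y_j=\frac j{2N}\quad(0\le j\le N),\qquad
  P(y)=\prod_{j=0}^N\frac{y-y_j}{1-y_jy}.
\]
Integrate $H(y)/(P(y)(y-\iu\rho))$ over circles whose radius tends to $1$. Since
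$\abs P=1$ on the unit circle, the residue theorem gives
\[
  \Bigl|H(\iu\rho)-\sum_{j=0}^Nc_jH(y_j)\Bigr|
  \le\frac{2M\abs{P(\iu\rho)}}{1-\rho},
  \qquad
  c_j=\frac{P(\iu\rho)}{P'(y_j)(\iu\rho-y_j)}.
\]
Each factor of $P(\iu\rho)$ has squared modulus at most
$(\rho^2+1/4)/(1+\rho^2/4)<1$. Hence some $N=O_\delta(\log(M/\xi))$ makes the
error at most $\xi/2$. Moreover,
\[
  \abs{P'(y_j)}\ge\frac{j!\,(N-j)!}{(2N)^N}\ge(4\e)^{-N},
\]
so $\abs{c_j}\le2(4\e)^N$. As $0<H(y_j)\le2M$, relative accuracy
$\xi/(16M(N+1)(4\e)^N)$ in the values $H(y_j)$ adds an error of at most $\xi/2$.
\end{proof}

The next lemma is a simple substitute for the Jackson approximation used
in~\cite{LY26}.

\begin{lemma}\label{lem:lipschitz}
Let $\abs Y\le n$, and let $F:[-n,n]\to\R$ be $1$-Lipschitz and evaluable in
constant time. One can compute $\E F(Y)$ to additive error $\xi$ in time
$\poly(n/\xi)$ from $\poly(n/\xi)$ values $\E\e^{\iu tY}$, each of additive
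error $\poly(\xi/n)$.
\end{lemma}

\begin{proof}
We may assume $F(0)=0$. Extend $F$ by reflection to a $4n$-periodic
$1$-Lipschitz function, with Fourier series $\sum_ja_j\e^{\iu t_jy}$, where
$t_j=\pi j/(2n)$. Parseval's identity for $F'$ gives
$\sum_jt_j^2\abs{a_j}^2\le1$. By Cauchy--Schwarz,
$\sum_{\abs j>J}\abs{a_j}\le n/\sqrt J$. Truncate at
$J=\lceil(3n/\xi)^2\rceil$. The remaining coefficients have modulus at most $n$,
and Riemann sums compute them to any inverse-polynomial accuracy.
\end{proof}

\subsection{Local moves and separation}

Fix an input pair as in Theorem~\ref{thm:main}, with weight functions
$w^\mu,w^\nu$. Let $\Omega=\supp\mu$, and let $\Omega^\tau$ be the set of its
members extending $\tau$. Feasibility always refers to $\mu$. On $\Omega$ define
$X=\log(w^\nu/w^\mu)\in[-\infty,\infty)$, and put $c=\log(Z^\nu/Z^\mu)$.
Identity \eqref{eq:tv} holds because $\TV(\mu,\nu)=\sum_\sigma(\mu(\sigma)-\nu(\sigma))_+$.

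Let $G$ be the union of the two graphs, and let $B_r(v)$ denote its balls. In
this and the next subsection, $p,\gamma,\kappa\in(0,1]$ are constants depending
only on $q,\Delta,b$.

A \emph{move at $v$} is a pair $(\alpha,\alpha')$ of feasible patterns on
$B_2(v)$ that agree outside $B_1(v)$. It \emph{respects} a pinning $\tau$ if
$\alpha\cup\tau$ and $\alpha'\cup\tau$ are feasible. Every factor meeting
$B_1(v)$ lies in $B_2(v)$. So if $\sigma\in\Omega$ extends $\alpha$, then
overwriting $\alpha$ by $\alpha'$ gives another configuration
$\sigma'\in\Omega$.

Call $v$ \emph{singular} if some factor of $\nu$ meeting $B_1(v)$ vanishes on a
feasible pattern on $B_2(v)$. If $v$ is not singular, let $r_v$ be the product
of the factors of $\nu$ meeting $B_1(v)$, divided by the corresponding product
for $\mu$. The \emph{increment} of the move is
$\log(r_v(\alpha)/r_v(\alpha'))$. Thus $\e^{X(\sigma)}$ equals $\e^{X(\sigma')}$
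times the exponential of the increment.

Let $d_v\ge0$ be the largest increment of a move at $v$, and set $d_v=\infty$ if
$v$ is singular. Reversing a move negates its increment, so all increments at
$v$ lie in $[-d_v,d_v]$. Each $d_v$ can be computed by enumerating a bounded
number of patterns.

Call $S\subseteq V$ \emph{spread} if its vertices are at pairwise distance at
least $8$. By greedy coloring, $V$ is a union of boundedly many spread sets. So,
for any nonnegative vertex weights, some spread set carries a constant fraction
of the total weight. The \emph{blocks} $B_3(v)$, $v\in S$, are disjoint and
pairwise nonadjacent. Given the spins outside them, they are independent under
both $\mu$ and $\nu$.

\begin{lemma}\label{lem:blocks}
Let $S$ be spread, let $\tau$ be a pinning, and let $\omega$ be a configuration
outside the blocks such that $\tau\cup\omega$ is feasible. Let
$(\alpha,\alpha')$ be a move at $v\in S$ that respects $\tau$. Then there are
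configurations $a,a'$ on $B_3(v)$ that extend $\alpha,\alpha'$, agree outside
$B_1(v)$, and each have probability at least $p$ under $\mu^{\tau\cup\omega}$.
\end{lemma}

\begin{proof}
A factor meeting $B_2(v)$ lies in $B_3(v)$, so it avoids the domain of $\omega$.
Hence $\alpha\cup\tau\cup\omega$ is feasible. Extend it to a member of $\Omega$,
and let $a$ be the restriction to $B_3(v)$. Overwrite $\alpha$ by $\alpha'$ to
obtain $a'$, and apply Lemma~\ref{lem:energy}.
\end{proof}

\begin{lemma}[Separation]\label{lem:separation}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.6em]
\item $1-\TV(\mu,\nu)\le\exp\bigl(-\gamma\sum_v\min\{1,d_v^2\}\bigr)$.
\item $\TV(\mu,\nu)\ge\kappa\min\{1,d_v\}$ for every $v$.
\item If both systems are admissible and $\supp\nu\not\subseteq\Omega$, then
$\TV(\mu,\nu)\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a spread set $S$ carrying a constant fraction of the sum. Fix a
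configuration $\omega$ outside the blocks that has positive probability under
both measures. For $v\in S$, let $\mu_v,\nu_v$ be the conditional laws of the
block, and put $\rho=\nu_v/\mu_v$ on the support of $\mu_v$.

If $v$ is not singular, Lemma~\ref{lem:blocks} gives $a,a'$ with
$\rho(a)=\e^{d_v}\rho(a')$. So $\rho(a)\ge\e^{d_v/2}$ or
$\rho(a')\le\e^{-d_v/2}$. If $v$ is singular, apply the same lemma to a trivial
move $(\alpha,\alpha)$ on which a factor of $\nu$ vanishes. This gives $a$ with
$\rho(a)=0$. In both cases, some configuration of $\mu_v$-probability at least
$p$ has $\abs{\sqrt\rho-1}\ge\min\{1,d_v\}/5$. Therefore
\[
  \sum\sqrt{\mu_v\nu_v}
  =1-\frac12\sum\bigl(\sqrt{\mu_v}-\sqrt{\nu_v}\bigr)^2
  \le1-\frac p{50}\min\{1,d_v^2\}.
\]
By conditional independence,
\[
  1-\TV(\mu,\nu)\le\sum_\sigma\sqrt{\mu(\sigma)\nu(\sigma)}
  =\sum_\omega\sqrt{\mu(\omega)\nu(\omega)}\prod_{v\in S}\sum\sqrt{\mu_v\nu_v}.
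\]
Since $\sum_\omega\sqrt{\mu(\omega)\nu(\omega)}\le1$, this proves (i).

(ii) If $v$ is singular, some event has $\mu$-probability at least $p$ and
$\nu$-probability zero. Otherwise take a move $(\alpha,\alpha')$ of increment
$d_v$, and let $A,A'$ be the sets of extensions of $\alpha,\alpha'$ in $\Omega$.
Overwriting is a bijection from $A$ to $A'$ that multiplies each of the two
weight functions by a constant. Hence
$\nu(A)/\mu(A)=\e^{d_v}\nu(A')/\mu(A')$. As $\mu(A),\mu(A')\ge p$, the distance
is at least $p(1-\e^{-d_v/2})$.

(iii) Some factor of $\mu$ vanishes on a pattern of positive $\nu$-probability.
By Lemma~\ref{lem:energy} applied to $\nu$, this probability is at least $p$.
\end{proof}

\subsection{Local coordinates and phase damping}

Let $W\subseteq V$ contain all singular vertices, and let $\tau\in[q]^W$ be
feasible. A factor of $\nu$ that vanishes somewhere on $\Omega$ contains only
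singular vertices. So $X$ is either identically $-\infty$ or everywhere finite
on $\Omega^\tau$. In this subsection we assume that it is finite.

\begin{lemma}[Local coordinates]\label{lem:coordinates}
There is $k=k(\Delta)$ such that one can compute, in polynomial time, a
configuration $\sigma^*\in\Omega^\tau$ and a $k$-local observable
$x=\sum_{v\notin W}x_v$ with
\[
  X=X(\sigma^*)+x\quad\text{on }\Omega^\tau.
\]
Every nonzero value of $x_v$ is the increment of a move at $v$ that respects
$\tau$. In particular, $\norm{x_v}\le d_v$.
\end{lemma}

\begin{proof}
Choose $\sigma^*$ greedily. Color $V\setminus W$ with a bounded number $\ell$ of
colors so that vertices at distance at most $3$ get different colors. Order
$V\setminus W$ by color.

Starting from $\sigma\in\Omega^\tau$, process the vertices in this order. We
maintain a configuration in $\Omega$ that agrees with $\sigma^*$ on the set $P$
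consisting of $W$ and the processed vertices. To process $v$, let $U$ be the set
of its neighbors outside $P$. Set the spin at $v$ to $\sigma^*_v$. Then give $U$
the lexicographically first assignment that makes all factors of $\mu$ meeting
$U$ positive. One exists by permissiveness. A factor that avoids $U$ is either
unchanged or contained in $P\cup\{v\}$, where the configuration equals
$\sigma^*$. So the invariant is maintained.

Each step is a move at $v$ respecting $\tau$; let $x_v(\sigma)$ be its
increment. The process ends at $\sigma^*$, so the increments sum to
$X(\sigma)-X(\sigma^*)$.

The step at $v$ reads only $B_2(v)$ and writes only $B_1(v)$. Steps of one color
therefore do not interact. By induction, after $i$ colors each spin is a
function of the initial spins within distance $3i$. Hence $x_v$ depends only on
the spins in $B_{3\ell}(v)$. To tabulate it on a pattern that is feasible
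together with $\tau$, extend the pattern to $\Omega^\tau$ and run the process.
On all other patterns set $x_v=0$. Take $k$ to bound the size of these balls.
\end{proof}

\begin{lemma}[Phase damping]\label{lem:damping}
For $t\in\R$, let $\theta_v$ be $tx_v$ reduced modulo $2\pi$ to $(-\pi,\pi]$,
and let $\theta=\sum_{v\notin W}\theta_v$. Then
\[
  \bigl|\E_{\mu^\tau}\e^{\iu tx}\bigr|\le\exp\bigl(-\gamma\norm\theta_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Choose a spread set $S\subseteq V\setminus W$ carrying a constant fraction of
$\sum_v\norm{\theta_v}^2$. Condition on $\tau$ and on the spins outside the
blocks. Each factor meets at most one block. So $\e^{\iu tX}$ is a constant of
modulus one times a product of independent variables $U_v$, $v\in S$, each of
modulus one.

By Lemmas~\ref{lem:coordinates} and~\ref{lem:blocks}, $U_v$ takes two values at
angle $\norm{\theta_v}$, each with probability at least $p$. If $U_v'$ is an
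independent copy, then
\[
  1-\abs{\E U_v}^2=\frac12\E\abs{U_v-U_v'}^2
  \ge\frac{4p^2}{\pi^2}\norm{\theta_v}^2 .
\]
Multiply over $v\in S$ and average over the conditioning.
\end{proof}

\subsection{The oracle reduction}\label{sec:reduction}

Let $k$ be as in Lemma~\ref{lem:coordinates}. Fix $\delta\in(0,1]$ and $C$ such
that (A) and (B) hold for $(k+1)$-local observables. These hypotheses do not
mention pinnings, so we first show that a few pinned vertices can be simulated.
Write $Z^\tau(\varphi)=\sum_{\sigma\in\Omega^\tau}w^\mu(\sigma)\e^{\varphi(\sigma)}$.

\begin{lemma}\label{lem:pinned}
Let $\tau\in[q]^W$ be feasible, and let $\varphi$ be real and $k$-local with
$\norm\varphi_\infty\le\delta$. Then $Z^\tau(\varphi)$ can be approximated to
relative accuracy $\xi$ in time $\poly(n,1/\xi,\e^{\abs W})$. Moreover,
\[
  \E_{\mu^\tau}\e^\varphi\cdot\E_{\mu^\tau}\e^{-\varphi}
  \le\exp\bigl(O(\abs W)+C\norm\varphi_2^2\bigr).
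\]
\end{lemma}

\begin{proof}
Expanding $\prod_{v\in W}(\e^{\delta\one[\sigma_v=\tau_v]}-1)$ gives
\[
  (\e^\delta-1)^{\abs W}Z^\tau(\varphi)
  =\sum_{U\subseteq W}(-1)^{\abs{W\setminus U}}
    Z\Bigl(\varphi+\sum_{v\in U}\delta\one[\sigma_v=\tau_v]\Bigr).
\]
Hypothesis (A) applies to every term. Each term has modulus at most
$\e^{\delta\abs W}Z(\varphi)$, which is at most $\e^{O(\abs W)}Z^\tau(\varphi)$
by Lemma~\ref{lem:energy} for the perturbed system. So relative accuracy
$\xi\e^{-O(\abs W)}$ in each term suffices. The inequality follows from (B) and
$\E_{\mu^\tau}\e^{\pm\varphi}\le p^{-\abs W}\E_\mu\e^{\pm\varphi}$.
\end{proof}

\begin{proposition}\label{prop:char}
In the setting of Lemma~\ref{lem:coordinates}, for every $t\in\R$, the value
$\E_{\mu^\tau}\e^{\iu tx}$ can be computed to additive error $\xi$ in time
$\poly(n,1/\xi,\e^{\abs W})$.
\end{proposition}

\begin{proof}
Compute $\theta$ as in Lemma~\ref{lem:damping}. If
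$\gamma\norm\theta_2^2\ge\log(1/\xi)$, return $0$. Otherwise let
$\psi(z)=\E_{\mu^\tau}\e^{z\theta}$, so that $\psi(\iu)$ is the required value.
For real $\abs z\le\delta/\pi$ we have $\norm{z\theta}_\infty\le\delta$, so
Lemma~\ref{lem:pinned} evaluates $\psi(z)=Z^\tau(z\theta)/Z^\tau(0)$. It also
shows that
\[
  \psi(\delta/\pi)\,\psi(-\delta/\pi)
  \le\exp\bigl(O(\abs W+\log(1/\xi))\bigr).
\]
Apply Lemma~\ref{lem:extrapolate} with $\delta/\pi$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textnormal{(A)} and \textnormal{(B)}]
Call the input \emph{nested} if $\supp\nu\subseteq\Omega$. In case (i) this is
promised. In case (ii) it can be tested factor by factor, as in the proof of
Lemma~\ref{lem:separation}(iii). Put $\xi=\kappa\varepsilon/10$.

\emph{Step 1: the scale.}
Compute all $d_v$. If $\gamma\sum_v\min\{1,d_v^2\}\ge\log(2/\varepsilon)$,
return $1$. This is correct by Lemma~\ref{lem:separation}(i). Otherwise set
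\[
  W=\{v:d_v>\delta\},\qquad
  s=\begin{cases}
    \min\{1,\max_vd_v\}&\text{if the input is nested},\\
    1&\text{otherwise}.
  \end{cases}
\]
Then $\abs W=O(\log(2/\varepsilon))$, and $\TV(\mu,\nu)\ge\kappa s$ by
Lemma~\ref{lem:separation}. If $s=0$, then $W=\emptyset$ and $X$ is constant on
$\Omega$ by Lemma~\ref{lem:coordinates}. Hence $\mu=\nu$, and we return $0$.

Enumerate the $\poly(1/\varepsilon)$ feasible pinnings $\tau\in[q]^W$. For each
one on which $X$ is finite, compute $\sigma^*_\tau$ and $x^\tau$ by
Lemma~\ref{lem:coordinates}. Note that
$\norm{x^\tau}_\infty\le\min\{\delta,s\}$, so $\abs{x^\tau/s}\le n$ pointwise.

\emph{Step 2: the center.}
We compute $\widehat c$ with $\abs{\widehat c-c}\le2\xi s$. Let
$u=\min\{\delta,\xi/n^2\}$.

Suppose first that $s\ge u$. It suffices to approximate $Z^\mu$ and $Z^\nu$ to
relative accuracy $\xi u$. Hypothesis (A) gives $Z^\mu$. It also gives $Z^\nu$
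if the input is not nested, since then both systems lie in $\cF$. For nested
input, apply Lemma~\ref{lem:pinned} to the terms of
\[
  Z^\nu=\sum_{\tau:\,X\text{ finite on }\Omega^\tau}
    \e^{X(\sigma^*_\tau)}Z^\tau(x^\tau).
\]

Suppose next that $s<u$. Then the input is nested and $W=\emptyset$. With
$K(y)=\log\E_\mu\e^{yx/s}$, we have $c=X(\sigma^*)+K(s)$. Both $K(s)/s$ and
$K(u)/u$ are averages of $K'$ over subintervals of $[0,u]$, and
$0\le K''\le n^2$. So they differ by at most $n^2u\le\xi$. Since
$\norm{ux/s}_\infty\le\delta$, hypothesis (A) gives an estimate $\widehat K$ of
$K(u)$ with error at most $\xi u$. Take $\widehat c=X(\sigma^*)+s\widehat K/u$.

\emph{Step 3: the expectation.}
Put $Q_\tau=s^{-1}\E_{\mu^\tau}(1-\e^{X-\widehat c})_+$. The function
$y\mapsto(1-\e^y)_+$ is $1$-Lipschitz, so \eqref{eq:tv} gives
\[
  \Bigl|\TV(\mu,\nu)-s\sum_\tau\mu(\tau)Q_\tau\Bigr|\le2\xi s.
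\]
If $X=-\infty$ on $\Omega^\tau$, then $Q_\tau=1/s$. Otherwise
$Q_\tau=\E_{\mu^\tau}F(x^\tau/s)$ for the $1$-Lipschitz function
\[
  F(y)=s^{-1}\bigl(1-\exp(X(\sigma^*_\tau)-\widehat c+sy)\bigr)_+ .
\]
Lemma~\ref{lem:lipschitz} and Proposition~\ref{prop:char} give
$\widehat Q_\tau\ge0$ within $\xi$ of $Q_\tau$. Lemma~\ref{lem:pinned} gives
$\widehat\mu(\tau)$ of relative accuracy $\xi$. Return
\[
  \widehat d=s\sum_\tau\widehat\mu(\tau)\widehat Q_\tau .
\]
This is within a factor $\e^{\pm\xi}$ of a number that differs from
$\TV(\mu,\nu)$ by at most $3\xi s\le0.3\,\varepsilon\,\TV(\mu,\nu)$. The
relative error is therefore at most $\varepsilon$. Since
$\e^{\abs W}=\poly(1/\varepsilon)$, every step takes polynomial time.
\end{proof}

\section{The spectral and coupling independence regimes}

We show that both kinds of independence control weak perturbations. In both
proofs we differentiate a worst-case quantity. If $h(u)$ is the maximum of a
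compact family of smooth functions, then $h$ is Lipschitz. At every interior
point where $h$ is differentiable, its derivative equals that of any maximizing
member.

Adding constants to the terms of an observable does not change the tilted
measure. So every tilt by a $k$-local observable with terms bounded by $\delta$
has the form
\begin{equation}\label{eq:tilt}
  \mu_u\propto\mu\,\e^{u\varphi},\qquad 0\le\varphi_j\le1,\qquad 0\le u\le2\delta.
\end{equation}

\subsection{Spectral independence implies bounded susceptibility}\label{sec:si}

The next lemma completes the proof of Theorem~\ref{thm:main}. The first step of
its proof is the local-to-global argument of~\cite{ALO20,CLV21}, in continuous
form.

\begin{lemma}\label{lem:si}
For fixed $q,\Delta,b,\zeta$, the $(\Delta,b)$-admissible $\zeta$-spectrally
independent systems have bounded susceptibility.
\end{lemma}

\begin{proof}
Fix the sets $B_j$ of a $k$-local observable. For a tilt \eqref{eq:tilt} with
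$u\le1$, define
\[
  \chi(u)=\max_{\tau,f}\Var_{\mu_u^\tau}(f).
\]
Here $\tau$ ranges over feasible pinnings, and $f$ over observables with the
same sets $B_j$ and $\norm f_2\le1$.

\emph{The value at zero.}
Under any feasible pinning, put $g_v=\E[f\mid\sigma_v]-\E f$. Then
\[
  \sum_v\Var g_v=\Cov\Bigl(f,\sum_vg_v\Bigr)
  \le\Bigl(\Var f\cdot\zeta\sum_v\Var g_v\Bigr)^{1/2},
\]
so $\sum_v\Var g_v\le\zeta\Var f$.

Now work under $\mu^\tau$. Let $T$ contain each unpinned vertex independently
with probability $y$, and put $h(y)=\E\Var(f\mid\sigma_T)$. Revealing one more
vertex $v$ lowers the variance by $\Var g_v$ on average. Differentiating in $y$
and using the inequality above gives $h'(y)\ge-\zeta h(y)/(1-y)$. Hence
$\Var f\le(1-y)^{-\zeta}h(y)$.

Add a clique on each $B_j$ to the graph of the system. The result has degree at
most $D=\Delta+k^2$. Take $1-y=1/(2D)$. Given $\sigma_T$, the components $K$ of
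unrevealed vertices are independent, and each $B_j$ meets at most one of them.
So
\[
  \Var(f\mid\sigma_T)
  \le\sum_K\Bigl(\sum_{j:\,B_j\cap K\ne\emptyset}\norm{f_j}\Bigr)^2
  \le\sum_Kk\abs K\sum_{j:\,B_j\cap K\ne\emptyset}\norm{f_j}^2 .
\]
By counting paths, the component of a given vertex has expected size at most
$\sum_{\ell\ge0}D^\ell(2D)^{-\ell-1}\le1$. Thus $h(y)\le k^2$, and
$\chi(0)\le\chi_0:=k^2(2D)^\zeta$.

\emph{The derivative.}
Let $(\tau,f)$ attain $\chi(u)$, and take expectations under $\mu_u^\tau$. Put
$g_j=\E[f\mid\sigma_{B_j}]-\E f$, with $g_j=0$ on patterns of probability zero.
For almost every $u$,
\[
  \chi'(u)=\Cov\bigl((f-\E f)^2,\varphi\bigr)
  =\sum_j\E\Bigl[\varphi_j\cdot\bigl(\Var(f\mid\sigma_{B_j})-\Var f+g_j^2\bigr)\Bigr].
\]
Maximality of $\tau$ gives $\Var(f\mid\sigma_{B_j})\le\Var f$. Since
$0\le\varphi_j\le1$, we get $\chi'\le A:=\sum_j\Var g_j$.

Let $g=\sum_jg_j$. Lemma~\ref{lem:energy} gives $\norm g_2^2\le A/p$, where $p$
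depends only on $q,\Delta,b,k$. Therefore
\[
  A=\Cov(f,g)\le\sqrt{\chi\cdot\chi\norm g_2^2}\le\chi\sqrt{A/p},
\]
and so $\chi'\le\chi^2/p$. It follows that $\chi(u)\le2\chi_0$ for
$u\le p/(4\chi_0)$.

Take $\delta=p/(8\chi_0)$, and let $\varphi$ now be any real $k$-local
observable with $\norm\varphi_\infty\le\delta$. For $\abs t\le1$, the second
derivative of $\log Z(t\varphi)$ is the variance of $\varphi$ under a tilt of
the form \eqref{eq:tilt}. It is therefore at most $2\chi_0\norm\varphi_2^2$.
This is (B) with $C=2\chi_0$.
\end{proof}

\subsection{Coupling independence implies robust counting}

\begin{lemma}\label{lem:ci-stable}
Let $C\ge1$, and let $\mu$ come from a permissive $C$-coupling independent
system. Then the tilt \eqref{eq:tilt} is $2C$-coupling independent for
$u\le1/(16k^2C)$.
\end{lemma}

\begin{proof}
Let $\Gamma(u)$ be the best coupling independence constant of $\mu_u$. The
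pinned vertex always disagrees, so $\Gamma\ge1$. By Kantorovich duality,
$\Gamma(u)$ is the maximum of $\E_{\mu_u^\tau}f-\E_{\mu_u^{\tau'}}f$. The
maximum is over pinnings $\tau,\tau'\in[q]^\Lambda$ differing at one vertex $v$,
and over functions $f$ that are $1$-Lipschitz for the Hamming distance. At a
maximizer, for almost every $u$,
\[
  \Gamma'(u)=\sum_j\bigl(\Cov_{\mu_u^\tau}(f,\varphi_j)
                        -\Cov_{\mu_u^{\tau'}}(f,\varphi_j)\bigr).
\]

Fix $j$. For a pattern $\alpha$ on $B_j\setminus\Lambda$, let $P_\alpha$ be its
probability under $\mu_u^\tau$. Let $f_\alpha$ be the mean of $f$ under
$\mu_u^{\tau\cup\alpha}$, and put $\bar f=\sum_\alpha P_\alpha f_\alpha$. Primes
denote the same quantities for $\tau'$. Changing pinned spins one at a time
shows that $\abs{f_\alpha-\bar f}$ and $\abs{f'_\alpha-\bar f'}$ are at most
$k\Gamma$. So each of the at most $k$ terms with $v\in B_j$ is at most
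$2k\Gamma$.

If $v\notin B_j$, the $j$th term equals
\[
  \sum_\alpha P_\alpha\varphi_j(\alpha)
     \bigl[(f_\alpha-f'_\alpha)-(\bar f-\bar f')\bigr]
  +\sum_\alpha(P_\alpha-P'_\alpha)\varphi_j(\alpha)(f'_\alpha-\bar f').
\]
The first sum is nonpositive, since
$f_\alpha-f'_\alpha\le\Gamma=\bar f-\bar f'$. The second is at most
$k\Gamma\norm{P-P'}_1$. An optimal coupling shows that the norms
$\norm{P-P'}_1$ sum over $j$ to at most $2k\Gamma$. Hence
$\Gamma'\le2k^2\Gamma+2k^2\Gamma^2\le4k^2\Gamma^2$, which gives the claim.
\end{proof}

The next lemma is due to Chen, Feng, Guo, Zhang and Zou~\cite{CFG25} for
pairwise systems with a common interaction matrix. We need nonuniform,
higher-order factors, so we give a proof. It follows their influence-decay
argument and their recursion on spheres, with an average in place of their
linear program.

\begin{lemma}\label{lem:ci-count}
For fixed $q,\Delta,b,C$, there is an FPTAS for the partition function of
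$(\Delta,b)$-admissible $C$-coupling independent systems.
\end{lemma}

\begin{proof}
\emph{Decay.}
Let $a(R)\le C$ be the least number with the following property. Whenever two
pinnings differ only at $v$, their measures have a coupling with at most $a(R)$
expected disagreements at distance at least $R$ from $v$. Put
$L=\lceil2C\rceil$.

Under an optimal Hamming coupling, some sphere of radius $\ell\in[1,L]$ around
$v$ has at most $1/2$ expected disagreements. Draw the two configurations on the
ball of radius $\ell$ from this coupling. The two conditional laws outside the
ball differ only through the spins on the sphere. Change the disagreeing spins
on the sphere one at a time and compose the couplings. This gives
$a(R+L)\le a(R)/2$ for $R\ge1$.

Thus $a(R)$ decays exponentially. Let $p$ be the constant of
Lemma~\ref{lem:energy} for $m=1$, and fix $R\ge1$ with
\[
  a(R)\bigl(1+R\log(\Delta+1)\bigr)\le p/2.
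\]

\emph{Recursion.}
For a feasible $\tau$ and an unpinned $v$, we define estimates
$\widehat\mu^{\,\tau}_{v,i}$ of the marginal $\mu^\tau_v$. They are probability
vectors supported on the feasible spins, and they have $\ell_1$ error at most
$\xi_i=2^{1-i}$. For $i=0$, take any such vector.

For $i\ge1$, let $S$ be the sphere of radius $R$ around $v$. We define a vector
$m(\pi)$ for each feasible extension $\pi$ of $\tau$ to part of $S$. If $\pi$
pins all of $S$, let $m(\pi)=\mu^\pi_v$, computed exactly inside the ball. If
$\pi$ leaves $j\ge1$ vertices of $S$ unpinned, let
\[
  m(\pi)=\frac1j\sum_{\text{unpinned }u\in S}\ \sum_{c}
     \widehat\mu^{\,\pi}_{u,i-1}(c)\,m(\pi\cup\{u=c\}).
\]
Set $\widehat\mu^{\,\tau}_{v,i}=m(\tau)$.

The true marginals satisfy the same recursion. So the largest error $E_j$ of
$m(\pi)$ with $j$ unpinned vertices satisfies $E_0=0$ and
\[
  E_j\le E_{j-1}+\frac{\xi_{i-1}}j\max_\pi\sum_{\text{unpinned }u\in S}
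     \max_c\norm{\mu_v^{\pi,u=c}-\mu_v^\pi}_1,
\]
where $c$ ranges over feasible spins. By Bayes' rule and Lemma~\ref{lem:energy},
\[
  \norm{\mu_v^{\pi,u=c}-\mu_v^\pi}_1
  \le\frac1p\sum_{c',c''}\mu_v^\pi(c')\mu_v^\pi(c'')\,
     \TV\bigl(\mu_u^{\pi,v=c'},\mu_u^{\pi,v=c''}\bigr).
\]
The right side sums over $u\in S$ to at most $a(R)/p$. Since
$\abs S\le(\Delta+1)^R$, the final error is at most
$\xi_{i-1}(a(R)/p)\sum_{j\le\abs S}1/j\le\xi_{i-1}/2$.

Each call makes a bounded number of calls at the level below. So additive error
$\xi$ costs time $\poly(n,1/\xi)$. Finally, for $\sigma\in\supp\mu$, the
probability $w(\sigma)/Z$ is a product of $n$ conditional marginals, each at
least $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Weakly perturbed systems are admissible with other constants, and are
$2C$-coupling independent by Lemma~\ref{lem:ci-stable}. So
Lemma~\ref{lem:ci-count} gives (A).

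Coupling independence implies spectral independence~\cite{CZ23,CF24}. Indeed,
the best $\zeta$ is the top eigenvalue of the map
$(f_v)_v\mapsto(\E[\sum_vf_v\mid\sigma_u])_u$ on centered functions, and this
map has norm at most $2C$ in the supremum norm. Lemma~\ref{lem:si} now gives
(B).
\end{proof}

\section{The Lee--Yang zero-free regime}

Write $Z(z,\varphi)$ for the Ising partition function with complex activities
$z$ and perturbation $\varphi$. The Lee--Yang theorem~\cite{LY52} states that
$Z(z,0)\ne0$ if all $\beta_{uv}\in(0,1]$ and all $\abs{z_v}<1$. We first extend
this to weak perturbations of any sign, by a contraction argument in the spirit
of Asano~\cite{Asa70}.

\begin{lemma}\label{lem:asano}
For $r'<1$ and $k\ge1$ there are $\delta,K>0$ with the following property. Let
$\abs{z_v}\le r'$ for all $v$, and let $\varphi$ be a complex $k$-local
observable with $\norm\varphi_\infty\le\delta$. Then $Z(z,\varphi)\ne0$.
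Moreover, inserting a function $h(\sigma_{B_j})$ into the sum defining
$Z(z,\varphi)$ gives a number of modulus at most $3K\norm h\abs{Z(z,\varphi)}$.
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1]$ with $r'(1+\rho)^k<1$, and put $K=(6/\rho)^k$. Choose
$\delta$ with $K(\e^\delta-1)\le1/2$. For every $j$, insert into $Z(z,0)$ the
factor $\prod_{v\in B_j}(1+y_{j,v}\one[\sigma_v=+1])$. By the Lee--Yang theorem,
the sum is nonzero whenever all $\abs{y_{j,v}}\le\rho$. We replace these factors
by $\e^{\varphi_j}$ one at a time and show that the sum stays nonzero.

At step $j$, fix the variables of the later factors. Let $\langle h\rangle$ be
the sum with $h(\sigma_{B_j})$ in place of the $j$th factor, and put
$a_U=\langle\one[\sigma_U\equiv+1]\rangle$ for $U\subseteq B_j$. By induction,
$P(y)=\sum_Ua_Uy^U$ has no zero in the polydisc of radius $\rho$.

On each line through the origin, $P$ has degree at most $k$. Factoring it there
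gives $\abs P\le2^k\abs{a_\emptyset}$ on the polydisc. Cauchy's estimate then
gives $\abs{a_U}\le(2/\rho)^k\abs{a_\emptyset}$. Every $h$ is a combination of
the indicators $\one[\sigma_U\equiv+1]$ with coefficients of total modulus at
most $3^k\norm h$. Hence
\[
  \abs{\langle h\rangle}\le K\norm h\abs{\langle1\rangle}.
\]
Taking $h=\e^{\varphi_j}-1$ shows that
$\abs{\langle\e^{\varphi_j}\rangle}\ge\abs{\langle1\rangle}/2>0$, which
completes the step. For the last assertion, treat $j$ last and apply the
displayed bound to $h\e^{\varphi_j}$, using $\e^\delta\le3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ly}]
Fix $r'\in(r,1)$, and let $\varphi$ be real with
$\norm\varphi_\infty\le\delta/2$ and nonzero terms. The function
\[
  L(t)=\log Z\Bigl(\lambda,\sum_jt_j\varphi_j/\norm{\varphi_j}\Bigr)
\]
is analytic on the polydisc $\abs{t_j}\le\delta$, where
$\abs{\partial_jL}\le3K$. On the polydisc of half the radius, Cauchy's estimate
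gives $\sum_l\abs{\partial_l\partial_jL}\le6K/\delta$ for every $j$. The Hessian
is symmetric, so its operator norm is at most $6K/\delta$. This gives (B).

For (A), consider the polynomial $Q(t)=Z(t\lambda,\varphi)$. It has degree $n$
and no zero in $\abs t\le r'/r$. So the Taylor series of $\log Q$, truncated at
order $m=O(\log(n/\xi))$, gives $\log Q(1)$ within $\xi$~\cite{Bar16}. Up to the
factor $Q(0)$, this polynomial is the partition function of a two-spin system
with common activity $t$, on a hypergraph of bounded degree and bounded edge
size, whose factors equal $1$ on the all-minus pattern. For such systems, the
first $m$ coefficients can be computed in time $\poly(n)\e^{O(m)}$
\cite[Theorem~3.1]{LSS19}. This gives (A). Since $\mu$ has full support,
Theorem~\ref{thm:main}(i) applies to every $\nu$ of degree at most $\Delta$.
\end{proof}

\section{The hard-core model with unbounded degree}

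Let $Z_G(z)=\sum_Iz^I$, where $I$ ranges over independent sets and
$z^I=\prod_{v\in I}z_v$. Write $N[\cdot]$ for closed neighborhoods. We may
assume $\Delta\le\max\{3,n\}$, since $\lc$ is decreasing. We use the elementary
bounds $\e/\Delta\le\lc(\Delta)\le16/(\Delta+1)$. For real activities in
$[0,\lc(\Delta)]$, they give $\sum_{u\in N[v]}\lambda_u\le16$ and
\begin{equation}\label{eq:empty}
  \partial_v\log Z_G(\lambda)=\mu(I\cap N[v]=\emptyset)
  \in\Bigl[\,\prod_{u\in N[v]}(1+\lambda_u)^{-1},\,1\Bigr]
  \subseteq[\e^{-16},1].
\end{equation}

The extrapolation is unchanged, with $\sum_v\lambda_v\theta_v^2$ in the role of
$\norm\theta_2^2$. The damping bound needs a new proof, because large spread
sets need not exist.

\subsection{Counting and susceptibility}

\begin{lemma}\label{lem:hc-oracle}
Fix $\eta'\in(0,1)$, and let $\lambda\in(0,(1-\eta')\lc(\Delta)]^V$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.6em]
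\item $Z_G(\lambda)$ can be approximated deterministically to relative accuracy
$\xi$ in time $(n/\xi)^{O_{\eta'}(1)}$.
\item $\Var\bigl(\sum_{v\in I}\theta_v\bigr)\le O_{\eta'}(1)\sum_v\lambda_v\theta_v^2$
for all $\theta\in\R^V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chen, Feng, Yin and Zhang~\cite{CFYZ21} proved that the hard-core model with
activity at most $(1-\eta')\lc(\Delta)$ is $O(1/\eta')$-spectrally independent,
even after arbitrary decreases of individual activities. Since
$\mu(v\in I)\le\lambda_v$, this gives (ii).

For (i), choose $\Delta_0=\Delta_0(\eta')$ such that
\[
  \lambda_*:=(1-\eta')\lc(\Delta)\le(1-\eta'/2)\frac{\e}{\Delta+1}
  \qquad\text{whenever }\Delta>\Delta_0.
\]
For $\Delta\le\Delta_0$, use correlation decay~\cite{Wei06,LLY13}. Otherwise let
$K=\lceil8n/\xi\rceil$ and $\lambda_0=\lambda_*/K$. Replace each vertex $v$ by a
clique of $k_v=\lfloor\lambda_v/\lambda_0\rfloor\le K$ vertices, and join the
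cliques of adjacent vertices completely.

At the uniform activity $\lambda_0$, the new graph has partition function
$Z_G((k_v\lambda_0)_v)$. By \eqref{eq:empty}, its logarithm is within
$n\lambda_0\le\xi/2$ of $\log Z_G(\lambda)$. The new maximum degree $D$ is at
most $(\Delta+1)K$. If $D\le2$, we compute exactly. If $D\ge3$, then
$\lambda_0\le(1-\eta'/2)\lc(D)$. For a uniform activity with such a fixed slack,
Yin and Zhang~\cite[Theorem~1]{YZ26} give an FPTAS whose exponent does not
depend on $D$.
\end{proof}

\subsection{Degree-free phase damping}

\begin{lemma}\label{lem:hc-damping}
There is an absolute constant $\gamma>0$ such that, for
$\lambda\in(0,\lc(\Delta)]^V$ and $\theta\in[-\pi,\pi]^V$,
\[
  \abs{Z_G(\lambda\e^{\iu\theta})}
  \le Z_G(\lambda)\exp\Bigl(-\gamma\sum_v\lambda_v\theta_v^2\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Small activities.}
Let $\abs{z_v}\le\lambda_v/128$, so that $\sum_{u\in N[v]}\abs{z_u}\le1/8$. We
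claim that every induced subgraph $H$ has $Z_H(z)\ne0$, and that
$\abs{Z_H/Z_{H-v}-1}\le2\abs{z_v}$ for $v\in H$. This is the standard induction
on $H$. We have $Z_H/Z_{H-v}=1+z_vZ_{H-N[v]}/Z_{H-v}$. Deleting the neighbors of
$v$ one at a time bounds the modulus of the last ratio by
$\prod_u(1-2\abs{z_u})^{-1}\le4/3$.

In the same way, $f_v:=\partial_v\log Z_H=Z_{H-N[v]}/Z_H$ has modulus at most
$2$ on this polydisc. Also $f_v(0)=1$. Put $\rho=1/40$ and $a=\rho\lambda/128$.
If $\abs{z_u}\le a_u$ for all $u$, the Schwarz lemma and Cauchy's estimate give
\[
  \abs{f_v(z)-1}\le3\rho,\qquad\sum_ua_u\abs{\partial_uf_v(z)}\le3\rho .
\]

Let $z=a\e^{\iu t\theta}$, $g(t)=\log Z_H(z)$, and
$Q=\sum_{v\in H}a_v\theta_v^2$. Then $\Re g'(0)=0$ and
\[
  g''(t)=-\sum_v\theta_v^2z_vf_v-\sum_{u,v}\theta_u\theta_vz_uz_v\partial_uf_v .
\]
Using $\partial_uf_v=\partial_vf_u$ and
$2\abs{\theta_u\theta_v}\le\theta_u^2+\theta_v^2$, we obtain
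\[
  \Re g''(t)\le-\sum_va_v\theta_v^2\cos(t\theta_v)+6\rho Q.
\]
Integrating twice gives
\[
  \Re g(1)-g(0)\le-\sum_va_v(1-\cos\theta_v)+3\rho Q
  \le-\Bigl(\frac2{\pi^2}-\frac3{40}\Bigr)Q\le-\frac Q{10}.
\]
Put $a'_v=a_v(1-\theta_v^2/10)\ge0$. The upper bound in \eqref{eq:empty} gives
$Z_H(a')\ge Z_H(a)\e^{-Q/10}$. Therefore
\begin{equation}\label{eq:compare}
  \abs{Z_H(a\e^{\iu\theta})}\le Z_H(a')
  \qquad\text{for every induced subgraph }H.
\end{equation}

\emph{General activities.}
Expanding $(y+z)^I$ gives the identity
$Z_G(y+z)=\sum_Iy^IZ_{G-N[I]}(z)$. We use it twice, together with
\eqref{eq:compare}:
\[
  \abs{Z_G(\lambda\e^{\iu\theta})}
  \le\sum_I(\lambda-a)^I\abs{Z_{G-N[I]}(a\e^{\iu\theta})}
  \le Z_G(\lambda-a+a').
\]
By the lower bound in \eqref{eq:empty}, the right side is at most
$Z_G(\lambda)\exp(-\e^{-16}\sum_va_v\theta_v^2/10)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hc}}

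\begin{proof}
Let $D=\norm{\lambda^\mu-\lambda^\nu}_\infty$, and return $0$ if $D=0$. Under
either measure, the probability that $v$ is occupied equals its activity times
the probability that $N[v]$ is empty. Activities are at most $4$, so comparing
the two measures and using \eqref{eq:empty} gives
\begin{equation}\label{eq:hc-sep}
  \TV(\mu,\nu)\ge\kappa_0D,\qquad\kappa_0=\e^{-16}/5.
\end{equation}

\emph{Removing small activities.}
Regard $(\lambda^I/Z_G(\lambda))_I$ as a vector-valued function of
$\lambda\ge0$. The ratios $\partial_vZ_G/Z_G$ and
$\partial_u\partial_vZ_G/Z_G$ lie in $[0,1]$. By the quotient rule, every second
partial derivative of this vector has $\ell_1$ norm at most $6$. So adding $h$
to all activities of both models changes their distance by at most $3n^2hD$.
Take
\[
  h=\min\Bigl\{\frac{\eta\lc(\Delta)}2,\ \frac{\kappa_0\varepsilon}{12n^2}\Bigr\}.
\]
By \eqref{eq:hc-sep}, the relative change is at most $\varepsilon/4$. It
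therefore suffices to solve the new instance with error $\varepsilon/2$. Its
activities lie in $[h,(1-\eta/2)\lc(\Delta)]$, and
$1/h=\poly_\eta(n,1/\varepsilon)$.

\emph{The reduction.}
For the new instance, put $x_v=\log(\lambda^\nu_v/\lambda^\mu_v)$,
$X(I)=\sum_{v\in I}x_v$ and $s=\max_v\abs{x_v}$. Since $s\le D/h$, inequality
\eqref{eq:hc-sep} gives $\TV(\mu,\nu)\ge\kappa s$ with $\kappa=\kappa_0h$. Let
\[
  \delta=\log\frac{1-\eta/4}{1-\eta/2}\in(0,1).
\]
Lemma~\ref{lem:hc-oracle}, with $\eta'=\eta/4$, applies to $\lambda^\nu$ and to
$\lambda^\mu\e^y$ whenever $\norm y_\infty\le\delta$. We can therefore run Steps
2 and 3 of Section~\ref{sec:reduction} with $W=\emptyset$ and
$\sigma^*=\emptyset$, computing $Z^\nu$ directly when it is needed. Those steps
take time polynomial in $n$, $1/\varepsilon$ and $1/\kappa$, once we supply the
values $\E_\mu\e^{\iu tX}$.

To compute such a value to error $\xi$, reduce $tx_v$ modulo $2\pi$ to
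$\theta_v\in(-\pi,\pi]$, and put $A=\sum_v\lambda^\mu_v\theta_v^2$. If
$\gamma A\ge\log(1/\xi)$, return $0$. This is correct by
Lemma~\ref{lem:hc-damping}. Otherwise let
$\psi(z)=Z_G(\lambda^\mu\e^{z\theta})/Z_G(\lambda^\mu)$. On
$[-\delta/\pi,\delta/\pi]$, Lemma~\ref{lem:hc-oracle}(i) evaluates $\psi$, and
Lemma~\ref{lem:hc-oracle}(ii) gives $(\log\psi)''=O_\eta(A)$. Hence
\[
  \psi(\delta/\pi)\,\psi(-\delta/\pi)\le\xi^{-O_\eta(1)},
\]
and Lemma~\ref{lem:extrapolate} computes $\psi(\iu)$. All exponents depend only
on $\eta$.
\end{proof}

\end{document}
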